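\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bc}{\mathbf c}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Kawahara--Zakharov--Kuznetsov Equation]
{The Uniqueness Threshold for Weak Solutions of the Generalized Kawahara--Zakharov--Kuznetsov Equation on a Half-Strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Kawahara--Zakharov--Kuznetsov equation with a nonlinearity $g'(u)u_x$, $|g'(u)|\le c|u|^p$, is studied on a half-strip. Global weak solutions are known to exist for $p<8/3$, while their uniqueness was known for $p\le2$ and rather strong weights at infinity. Uniqueness and continuous dependence are proved for all $0<p<8/3$ with the weight $(1+x)^{2\alpha}$, where $\alpha\ge0$ and $\alpha>\frac1{4p}-\frac7{48}$. In particular, no weight is needed for $p>12/7$, which covers the modified equation. The threshold is sharp: below it, for $g'(u)=|u|^p$ and periodic transverse conditions, two weak solutions with the same data are constructed.
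\end{abstract}

\maketitle

\section{Introduction. Description of main results}\label{S1}

Fifth-order dispersion turns the Korteweg--de~Vries equation into the Kawahara equation, and transverse dispersion turns it into the Zakharov--Kuznetsov equation (ZK). Both effects are present in the generalized Kawahara--Zakharov--Kuznetsov equation
\begin{equation}\label{eq}
u_t+\cL u+g'(u)u_x=f(t,x,y),\qquad \cL=-\partial_x^5+\partial_x^3+\partial_x\partial_y^2+b\partial_x .
\end{equation}
Here $b\in\R$, $g\in C^1(\R)$, $g(0)=0$ and
\begin{equation}\label{g}
|g'(u)|\le c|u|^p\quad\forall u\in\R .
\end{equation}
The equation is posed in $\Pi_T^+=(0,T)\times\Sigma_+$, $\Sigma_+=\R_+\times(0,L)$, with the conditions
\begin{equation}\label{ib}
u|_{t=0}=u_0,\qquad u|_{x=0}=u_x|_{x=0}=0
\end{equation}
and one of the conditions
\begin{equation}\label{by}
\begin{aligned}
&a)\ u|_{y=0}=u|_{y=L}=0, &&b)\ u_y|_{y=0}=u_y|_{y=L}=0,\\
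&c)\ u|_{y=0}=u_y|_{y=L}=0, &&d)\ u\text{ is $L$-periodic in }y.
\end{aligned}
\end{equation}

Larkin \cite{L} constructed regular solutions in exponentially weighted spaces for $g'(u)=u$. The theory of weak solutions is due to Faminskii \cite{F}, whose notation we follow. Let $L_{2,+}=L_2(\Sigma_+)$ and $L_{2,+}^\psi=L_2(\Sigma_+,\psi(x)\,dxdy)$. The space $X_w^\psi(\Pi_T^+)$ consists of the functions $u\in C_w([0,T];L^\psi_{2,+})$ with $u_{xx},u_y\in L_2(0,T;L_{2,+}^{\psi'})$ which obey the Dirichlet or periodicity conditions present in \eqref{by}. Put
$$
\lambda^+(u;T)=\sup_{x_0\ge0}\int_0^T\!\!\int_{x_0}^{x_0+1}\!\!\int_0^Lu^2\,dydxdt .
$$

\begin{definition}[\cite{F}]
A function $u\in L_2(\Pi_T^+)$ is a weak solution of problem \eqref{eq}--\eqref{by} if $g(u)\phi_x\in L_1(\Pi_T^+)$ and
$$
\iiint_{\Pi_T^+}\bigl[u(\phi_t+\cL\phi)+g(u)\phi_x+f\phi\bigr]\,dxdydt+\iint_{\Sigma_+}u_0\phi|_{t=0}\,dxdy=0
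$$
for every test function $\phi$. A test function is smooth, decays rapidly as $x\to+\infty$, satisfies \eqref{by} together with all $\partial_y^{2j}\phi$, vanishes for $t=T$, and has $\phi=\phi_x=\phi_{xx}=0$ for $x=0$.
\end{definition}

Theorem 1.1 of \cite{F} applies to a class of weights $\psi$ which includes $e^{2\alpha x}$ and $(1+x)^{2\alpha}$, $\alpha>0$, and the bounded weight $1+\frac2\pi\arctan x$. For $p<8/3$, $u_0\in L^\psi_{2,+}$ and $f\in L_1(0,T;L^\psi_{2,+})$ it gives a weak solution $u\in X_w^\psi(\Pi_T^+)$ with $\lambda^+(u_{xx};T)+\lambda^+(u_y;T)<\infty$. Uniqueness is proved there if $p\le2$ and $(\psi')^{2+3p}\psi^{p-2}\ge c_0>0$. For power weights this means $\alpha\ge\frac1{4p}+\frac38$.

One would like to have uniqueness whenever this theorem gives existence. We show that the restriction $p\le2$ can be removed, and that the weight can be removed for $p>12/7$ but in general not for $p<12/7$. The threshold is
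$$
\alpha_p=\frac1{4p}-\frac7{48}.
$$

For $\alpha\ge0$ write $L_{2,+}^{[\alpha]}=L_{2,+}^{(1+x)^{2\alpha}}$. Let $Y^\alpha(\Pi_T^+)$ be the space of functions $u\in C_w([0,T];L_{2,+}^{[\alpha]})$ which obey the Dirichlet or periodicity conditions in \eqref{by} and have finite norm
$$
\|u\|_{Y^\alpha}^2=\sup_t\|u(t)\|^2_{L_{2,+}^{[\alpha]}}+\sup_{R\ge1}R^{2\alpha-1}\int_0^T\!\!\int_{R-1}^{2R}\!\int_0^L(u_{xx}^2+u_y^2)\,dydxdt .
$$
If $\alpha>0$ and $\psi'\ge c(1+x)^{2\alpha-1}$, then $X_w^\psi\subset Y^\alpha$. The solutions of \cite{F} with unweighted data lie in $Y^0$, by the bound on $\lambda^+$.

\begin{theorem}[global well-posedness]\label{T1}
Let \eqref{g} hold with $p\in(0,8/3)$, and let $\alpha\ge0$, $\alpha>\alpha_p$. In each of the cases a)--d), for any $T>0$, $u_0\in L_{2,+}^{[\alpha]}$ and $f\in L_1(0,T;L_{2,+}^{[\alpha]})$, problem \eqref{eq}--\eqref{by} has exactly one weak solution in $Y^\alpha(\Pi_T^+)$. This solution belongs to $C([0,T];L_{2,+})$. If the norms of two solutions and of their right-hand sides in the above spaces do not exceed $K$, then
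\begin{equation}\label{hol}
\|u-\tilde u\|_{C([0,T];L_{2,+})}\le C\bigl(\|u_0-\tilde u_0\|_{L_{2,+}}+\|f-\tilde f\|_{L_1(0,T;L_{2,+})}\bigr)^\vartheta ,
\end{equation}
where $C=C(K,T)$ and $\vartheta=\vartheta(K,T)>0$.
\end{theorem}

\begin{theorem}[non-uniqueness below the threshold]\label{T2}
Let $p\in(0,12/7)$, $g'(u)=|u|^p$, $0<\alpha<\alpha_p$, $\psi=(1+x)^{2\alpha}$ and $T>0$. In the case d) there is $f\in L_1(0,T;L_{2,+}^\psi)$ such that problem \eqref{eq}--\eqref{by} with $u_0=0$ has two different weak solutions in $X_w^\psi(\Pi_T^+)\subset Y^\alpha\subset Y^0$, both with $\lambda^+(u_{xx};T)+\lambda^+(u_y;T)<\infty$.
\end{theorem}

\begin{remark}
For $0<p\le 2$ the uniqueness condition of \cite{F} implies $\psi'\ge c(1+x)^{2\alpha-1}$ with $\alpha=\frac1{4p}+\frac38$, so Theorem~\ref{T1} contains that result. For $p=1$ the requirement $\alpha\ge5/8$ becomes $\alpha>5/48$. For the modified equation ($p=2$) the requirement $\alpha\ge1/2$ disappears. For $2<p<8/3$ uniqueness of weak solutions seems to be new for every weight. Theorem~\ref{T1} also applies to strong solutions, for which \cite[Theorem~1.2]{F} assumes $g\in C^2$ and, if $|g''(u)|\le c|u|^{p-1}$, $p\ge1$, requires $\alpha\ge1/(8p)>\alpha_p$.
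\end{remark}

\begin{remark}
The endpoints $\alpha=\alpha_p$ and $p=8/3$ are not treated. Sharpness is proved for the class \eqref{g}, in the case d), with a force. We do not know whether $\alpha_p$ can be lowered in the cases a)--c), for $f\equiv0$, or for the particular nonlinearity $g'(u)=u$.
\end{remark}

The number $12/7$ comes from the curve on which the Hessian of the dispersion relation degenerates. There a wave of $x$-frequency $N$ and unit mass can keep the amplitude $N^{-7/12}$ for unit time, and it acts on perturbations at the rate $N^{1-7p/12}$.

We use several known ideas. The counting of resonant frequencies on a cylinder goes back to Takaoka and Tzvetkov \cite{TT}; for ZK see \cite{MP,NK,BHWY}. The restriction norms, and the level set form of the Stein--Tomas argument, are Bourgain's \cite{B}. Colliander and Kenig \cite{CK} used such norms with exponent below $1/2$ on a half-line; see also the preprint \cite{AD} for ZK on a half-strip. Frequency-dependent time intervals were used by Koch and Tzvetkov \cite{KT}, and for unconditional uniqueness by Molinet and Tanaka \cite{MT}. In Theorem~\ref{T2} a force maintains an unstable background, as in the work of Vishik \cite{V} and of Albritton, Bru\'e and Colombo \cite{ABC}. The instability is of Mizohata type \cite{Mi}, and the passage from one frequency to the next is in the spirit of Pli\'s \cite{P}. Non-uniqueness of much rougher solutions of generalized KdV equations was obtained by convex integration in \cite{GMPR}.

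Linear estimates are collected in Section~\ref{S2}. In Section~\ref{S3} we show that every weak solution inherits them. Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{S4} and~\ref{S5}. The counting argument is given in Appendix~\ref{A}.

\section{Preliminaries}\label{S2}

We need two facts from \cite{F}. The first is inequality (2.3) there: for $Q=(n,n+1)\times(0,L)$, and hence for $Q=\Sigma_+$,
\begin{equation}\label{GN}
\|\varphi\|_{L_\infty(Q)}\le c\Bigl(\iint_Q(\varphi_{xx}^2+\varphi_y^2+\varphi^2)\Bigr)^{3/8}\Bigl(\iint_Q\varphi^2\Bigr)^{1/8}.
\end{equation}
The second is the linear theory of \cite[Section~2]{F}. Let $g\equiv0$, $\psi\equiv1$ or $\psi=1+x$, $u_0\in L_{2,+}^\psi$ and $f\in L_1(0,T;L^\psi_{2,+})$. Then the weak solution exists, is unique in $L_2(\Pi_T^+)$, lies in $C([0,T];L_{2,+}^\psi)$ and satisfies
\begin{equation}\label{en}
\frac d{dt}\iint u^2\psi+\iint(5u_{xx}^2+3u_x^2+u_y^2-bu^2)\psi'\le2\iint fu\psi .
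\end{equation}

Functions on $\Sigma_+$ are extended by zero to $\R\times(0,L)$, and $\iiint_I$ is the integral over $I\times\R\times(0,L)$. The Fourier variables are $(\tau,\xi,\eta)$. In $y$ we expand in the eigenfunctions of $-\partial_y^2$ under conditions \eqref{by}, with eigenvalues $\eta^2$, and $|D_y|$ has the symbol $|\eta|$. The group $S(t)=e^{-t\cL}$ has the symbol $e^{it\omega}$, where
$$
\omega(\xi,\eta)=\xi^5+\xi^3+\xi\eta^2-b\xi .
$$
A \emph{free wave} is a function $S(t)\varphi$ with $\|\varphi\|_{L_2}\le1$. By odd and even reflections, it suffices to prove estimates of free waves in the periodic case.

Fix an even $\chi\in C_0^\infty(-2,2)$, equal to $1$ on $[-1,1]$ and non-increasing on $\R_+$. For dyadic $M\ge1$ let $P_{\le M}$ have the symbol $\chi(\xi/M)$, and put $P_1=P_{\le1}$, $P_M=P_{\le M}-P_{\le M/2}$. A function has \emph{frequency at most $M$} if its spectrum lies in $|\xi|\le2M$. It has \emph{frequency $M$} if, in addition, $M=1$ or the spectrum lies in $|\xi|\ge M/2$. There is no restriction on $\eta$. The sign $\lessapprox$ means $\lesssim$ up to a power of $\log2M$.

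\begin{lemma}\label{L1}
For $|t|\le1$ the operators $P_{\le M}S(t)$ and $P_MS(t)$ act from $L_1$ to $L_\infty$ with norm $O(M^{1/2}|t|^{-1/2})$. On the interval $[0,1]$ a free wave $u$ of frequency at most $M$ and an arbitrary free wave $v$ satisfy
\begin{gather}
\|u\|^4_{L_4L_\infty}+\|u\|_{L_6}^6\lesssim M,\label{st}\\
\sup_x\int_0^1\!\!\int_0^L\bigl(|v|^2+|v_x|^2+|v_{xx}|^2+||D_y|v|^2\bigr)\,dydt\lesssim1.\label{ks}
\end{gather}
\end{lemma}

\begin{proof}
Put $d=M^{-1}\langle M^5t\rangle$. By van der Corput's lemma and integration by parts in $\xi$, the kernel of $P_MS(t)$ is at most
$$
CM\langle M^5t\rangle^{-1/2}\sum_\eta\bigl\langle(x-bt+t\eta^2)/d\bigr\rangle^{-2}.
$$
Since $d\ge|t|$, an interval of length $d$ contains $O((d/|t|)^{1/2})$ of the numbers $t\eta^2$. This gives the first claim. The $TT^*$ argument and the Hardy--Littlewood--Sobolev inequality give the $L_4L_\infty$ bound, and $\iint|u|^6\le\|u\|_{L_\infty}^4$. Where $\xi^2+|\eta|$ is large, $\omega_\xi\sim\xi^4+\eta^2$, and \eqref{ks} follows from Plancherel's theorem in $t$. For the remaining frequencies use Bernstein's inequality.
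\end{proof}

\begin{lemma}\label{L2}
Let $M\ge16$, and let $J$ be an interval of length $\ell\in[M^{-5},1]$. If $u$ and $v$ are free waves with spectra in $|\xi|\le M/8$ and in $M/4\le|\xi|\le4M$, respectively, then
\begin{equation}\label{bi}
\iiint_J|uv|^2\lessapprox M^{-2}+M^{-3/2}\ell^{1/2},\qquad \iiint_J|v|^4\lessapprox M^{-7/6}\ell^{1/6}.
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{A}.

\begin{lemma}\label{L3}
For free waves $u$ of frequency at most $M$ and $v$ of frequency $M$,
\begin{equation}\label{two}
\iiint_{[0,1]}|u|^2|v|^2\lessapprox M^{-7/6},\qquad\iiint_{[0,1]}|u|^{8/3}|v|^2\lessapprox M^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{st} we may assume that $M$ is large. Split $u$ into a wave with spectrum in $|\xi|\le M/8$ and waves of frequencies $M/4$ and $M$. The first bound follows from \eqref{bi} with $\ell=1$. For the second one, by H\"older's inequality, it suffices to consider two cases: $u=v$, and $u$ with spectrum in $|\xi|\le M/8$.

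The set $|u|\le M^{-3/2}$ contributes $O(M^{-4})$. The set $|u|\ge M^{3/2}$ contributes at most $M^{-2}\iiint|u|^4|v|^2\lesssim M^{-1}$. So let $E=\{A<|u|\le2A\}$, where $M^{-3/2}\le A\le M^{3/2}$ takes $O(\log M)$ values. Put
$$
\mathcal K(E)=\sup_{\|\varphi\|_{L_2}\le1}\iiint_E|(P_{\le2M}-P_{\le M/4})S(t)\varphi|^2\ \ge\iiint_E|v|^2 .
$$
Write this as the norm of $TT^*$ and divide $[0,1]$ into intervals $J$ of length $\ell$. For non-adjacent intervals use the kernel bound of Lemma~\ref{L1}. We get
\begin{equation}\label{TT}
\mathcal K(E)\le3\sup_J\mathcal K(E\cap\{t\in J\})+CM^{1/2}\ell^{-1/2}|E|,
\end{equation}
where $C\ge1$ and the last term is absent if $\ell=1$.

If $u=v$, take $\ell=\min(1,4C^2MA^{-4})$. Then \eqref{bi} and \eqref{TT} give $A^2|E|\lessapprox(M^{-7/6}\ell^{1/6}|E|)^{1/2}$, and so $A^{14/3}|E|\lessapprox M^{-1}$.

In the other case take $\ell=\min(1,M^3A^{-4})$. By \eqref{st}, $|E|\lesssim MA^{-6}$. Since $|u|>A$ on $E$, \eqref{bi} and \eqref{TT} give
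$$
A^{8/3}\mathcal K(E)\lessapprox A^{2/3}M^{-2}+\min(A^{2/3}M^{-3/2},A^{-4/3})\le2M^{-1}.\qedhere
$$
\end{proof}

Until the end of Section~\ref{S4}, $p$ and $\alpha$ are as in Theorem~\ref{T1}. If $p>12/7$, put $a=0$. Otherwise fix $a\in(\alpha_p,\alpha)$ so close to $\alpha_p$ that $2ap<2-p$. Let
$$
q=p+2,\qquad\nu(x)=\langle x\rangle^{-ap},\qquad\sigma=|1+i(\tau-\omega)|,\qquad\beta=\tfrac12-\delta,
$$
where $\delta>0$ is small. Define
$$
\|v\|_{B^{s,r}}=\|\langle\xi\rangle^s\sigma^r\hat v\|_{L_2},\quad B^r=B^{0,r},\quad
\|v\|_{Z_M}=\|\sigma^\beta\min(1,M^5/\sigma)^{1/16}\hat v\|_{L_2}.
$$
For an interval $I\subset[0,1]$ let $e_I=e^{-t}\mathbf 1_I(t)$, and let $\|v\|_{Z_M(I)}$ be the infimum of $\|V\|_{Z_M}$ over all $V$ equal to $e^{-t}v$ for $t\in I$.

\begin{lemma}\label{L4}
There is $\epsilon\in(0,1/4)$ such that the following holds for all small $\delta$, with $\gamma=(1+\epsilon)/q$. Let $I\subset[0,T]$, $T\le1$, $M\le M'$. If $u$ has frequency at most $M$ and $v$ has frequency $M'$, then
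\begin{equation}\label{key}
\iiint_I\nu|u|^p|v|^2\lesssim T^\epsilon M^{-\gamma p}(M')^{-2\gamma}\|u\|^p_{Z_M(I)}\|v\|^2_{Z_{M'}(I)}.
\end{equation}
In particular, if $v$ has frequency $M$, then
\begin{equation}\label{Lq}
\iiint_I\nu|v|^q\lesssim T^\epsilon M^{-1-\epsilon}\|v\|_{Z_M(I)}^q .
\end{equation}
\end{lemma}

\begin{proof}
Pass to extensions with $\|u\|_{Z_M}=\|v\|_{Z_{M'}}=1$. Let $u'$ and $v'$ be their parts with $\sigma\le M^5$ and $\sigma\le(M')^5$, and let $u''$, $v''$ be the remainders. Then $u'=\int e^{i\mu t}S(t)u_\mu\,d\mu$ with $\int\|u_\mu\|_{L_2}d\mu\lesssim M^{5\delta}$, and similarly for $v'$. By Minkowski's inequality, \eqref{st}, \eqref{ks} and \eqref{two} hold for $u',v'$ with these additional factors.

We claim that for some $\epsilon_1=\epsilon_1(p,a)>0$
\begin{equation}\label{low}
\iiint_I\nu|u'|^p|v'|^2\lesssim(M')^{-1-2\epsilon_1+C\delta}.
\end{equation}
For $p\ge2$ interpolate between the two bounds \eqref{two}. For $p<2$ put $r=2ap/(2-p)<1$. Using \eqref{ks} for $|x|\le(M')^4$ and the $L_2$ bound elsewhere, we obtain $\iiint_I\langle x\rangle^{-r}|v'|^2\lesssim(M')^{-4r+C\delta}$. Hence the left side of \eqref{low} is at most
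$$
\Bigl(\iiint_I|u'v'|^2\Bigr)^{p/2}\Bigl(\iiint_I\langle x\rangle^{-r}|v'|^2\Bigr)^{1-p/2}\lesssim(M')^{-7p/12-4ap+C\delta}.
$$
The inequality $7p/12+4ap>1$ is equivalent to $a>\alpha_p$, so \eqref{low} holds. We may assume that $3p/2-5\le-1-2\epsilon_1$.

The part $u_H$ of $u''$ with $\sigma\sim H\ge M^5$ satisfies
$$
\|u_H\|_{L_2}\lesssim H^{-\beta}(H/M^5)^{1/16},\qquad\|u_H\|_{L_\infty L_2}+M^{-1/6}\|u_H\|_{L_6}\lesssim H^{1/2}\|u_H\|_{L_2}.
$$
Interpolation to $L_{14/3}$ or $L_6L_2$ costs at most $H^{3/7}$, and $3/7<\beta-1/16$. Since $q<14/3$ and $8/(4-p)<6$, we can sum over dyadic $H$ and get
$$
\|u''\|_{L_q}^q\lesssim M^{3p/2-5+C\delta},\qquad\|u''\|^2_{L_{8/(4-p)}L_2}\lesssim M^{5p/4-5+C\delta}.
$$
The same holds for $v''$ with $M'$ in place of $M$. Therefore
$$
\iiint_I|u'|^p|v''|^2\le\|u'\|_{L_4L_\infty}^p\|v''\|^2_{L_{8/(4-p)}L_2}\lesssim(M')^{3p/2-5+C\delta}.
$$
By \eqref{low} with $u'=v'$ we also have $\iiint_I\nu|v|^q\lesssim(M')^{-1-2\epsilon_1+C\delta}$, so H\"older's inequality bounds $\iiint_I\nu|u''|^p|v|^2$. This proves \eqref{key} with $\epsilon=\epsilon_1$ and without the factor $T^\epsilon$.

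Finally, the norms of $u$ and $v$ in $L_{14/3}$ and $L_6L_2$ are $O((M')^C)$. By H\"older's inequality the left side of \eqref{key} is $O(T^c(M')^C)$ with $c>0$. A geometric mean of the two bounds, with small weight on the second, gives \eqref{key}.
\end{proof}

Fix $\epsilon$ and a small $\delta<\epsilon/20$. Note that $0<1-\gamma<11/14<13/16$.

We now take the boundary $x=0$ into account by a Wiener--Hopf factorization. For fixed $\tau,\eta$ let
$$
Q(r)=1+i\tau-r^5+r^3+(b-\eta^2)r,\qquad\Lambda=1+|\tau|^{1/5}+|\eta|^{1/2}.
$$
Then $Q(i\xi)=1+i(\tau-\omega)$. Deforming $Q$ linearly to $1-r^5$, we see that three roots have positive and two have negative real part. Write $Q=Q_+Q_-$ accordingly, with $Q_-$ monic of degree two. Define the operator $\cR$, for each $\tau$ and $\eta$, by
$$
\cR F=Q_-(\partial_x)^{-1}\,\mathbf 1_{x>0}\,Q_+(\partial_x)^{-1}F,\qquad F\in H^{-3}(\R).
$$

We call \emph{mild terms} the functions from $L_1(I;L_{2,+})$ and the distributions $\partial_x^jh$ ($j\le2$) and $|D_y|h$ with $h\in L_1(\R_+;L_2(I\times(0,L)))$. The space $B^{1-\beta}$ embeds in $C_b(\R;L_2)$ and inherits \eqref{ks}. By duality, if $F$ is mild, then $e_IF$ is bounded in $B^{\beta-1}$ by the corresponding norm. The same is true of $\boldsymbol\delta(t-t_0)\varphi$, where $\varphi\in L_2$ and $\boldsymbol\delta$ is the Dirac measure.

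\begin{lemma}\label{L5}
For $0\le s\le\frac12-5\delta$,
\begin{gather}
\|\cR F\|_{B^{-s,\beta}}\lesssim\|F\|_{B^{-s,\beta-1}}\le\|F\|_{B^{-s,-\beta}},\label{R1}\\
\|P_{\le M}\cR F\|_{Z_M}\lesssim\sum_{M'}\min(1,M/M')^{13/16}\|P_{M'}F\|_{B^{-\beta}}.\label{R2}
\end{gather}
Let $I=[t_0,t_1]\subset[0,1]$, and let $U\in C_w(I;L_{2,+})$ be a weak solution of $U_t+\cL U=F$ with the boundary conditions \eqref{ib}, \eqref{by}. If $F$ is a sum of mild terms and terms $G$, $G_x$ with $G\in L_{q'}$, then for $t\in I$
\begin{equation}\label{rep}
e^{-t}U=\cR\bigl(e_IF+e^{-t_0}\boldsymbol\delta(t-t_0)U(t_0)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Continue $U$ by zero for $t<t_0$ and by the solution of the homogeneous linear problem for $t>t_1$. Let $v(x)$ and $\Psi(x)$ be the transforms in $(t,y)$ of $e^{-t}U$ and of the argument of $\cR$ in \eqref{rep}. Then $v\in L_2$ is supported in $x\ge0$, and $\Psi\in H^{-3}$. The definition of a weak solution gives $Q(\partial_x)v=\Psi+\sum_{j\le2}c_j\boldsymbol\delta^{(j)}$. For $j\le2$ the function $Q_+^{-1}\boldsymbol\delta^{(j)}$ lies in $L_2$ and is supported in $x\le0$. Thus $Q_-v\in L_2$ and $Q_-v=\mathbf 1_{x>0}Q_+^{-1}\Psi$, which is \eqref{rep}.

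All roots of $Q$ are $O(\Lambda)$. A root $r=-h+i\xi$ of $Q_-$ has $h\gtrsim\Lambda$. For bounded $\Lambda$ this follows by compactness. If $\Lambda\to\infty$ and $h=o(\Lambda)$, then $Q(r)=0$ forces $\xi^4+\eta^2\gtrsim\Lambda^4$. Hence $\re Q(r)=1+h(5\xi^4+\eta^2+o(\Lambda^4))>0$, which is impossible.

Let $\xi_0=O(\Lambda)$ be a real solution of $\omega(\xi_0,\eta)=\tau$. For large $\Lambda$ we have $(\omega-\tau)/(\xi-\xi_0)\sim\xi^4+\xi_0^4+\eta^2\sim(\Lambda+|\xi|)^4$. Consequently, for all $\Lambda$,
\begin{equation}\label{sym}
|Q_-(i\xi)|\sim(\Lambda+|\xi|)^2,\qquad\sigma\sim(\Lambda^{-4}+|\xi-\xi_0|)(\Lambda+|\xi|)^4.
\end{equation}

Inequality \eqref{R1} says that the Riesz projection in $\xi$ is bounded in $L_2$ with the weight $\langle\xi\rangle^{-2s}\sigma^{2\beta}|Q_-|^{-2}$. By \eqref{sym} this weight is comparable to $w_1/w_2$, where
$$
w_1=\langle\xi\rangle^{-2s}(\Lambda+|\xi|)^{-8\delta},\qquad w_2=(\Lambda^{-4}+|\xi-\xi_0|)^{-2\beta}.
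$$
Each $w_j$ is a decreasing function of the distance $z$ to a point, and $z^{1-2\delta}w_j$ increases. So both are $A_1$ weights and their quotient is an $A_2$ weight, uniformly in $\tau,\eta$. The norm of the Hilbert transform in a weighted $L_2$ space is bounded in terms of the $A_2$ constant of the weight \cite{HMW}. This proves \eqref{R1}.

In \eqref{R2} it remains to treat $F$ of frequency $M'\ge16M$. Fix $\tau,\eta$, let $\|\sigma^{-\beta}\hat F\|_{L_2(d\xi)}=1$, and put $\Xi=M'+|\xi_0|$. Considering separately $|\xi_0|\le4M'$ and $|\xi_0|>4M'$, we get from \eqref{sym}
$$
\int_{M'/2\le|\xi'|\le2M'}\sigma^{2\beta-2}d\xi'\lesssim(\Lambda+M')^{-4}M'/\Xi .
$$
Therefore, for $|\xi|\le2M$,
$$
|\widehat{\cR F}(\xi)|\lesssim\frac{(\Lambda+M')^2}{M'(\Lambda+|\xi|)^2}\int\frac{|\hat F|}{\sigma}\,d\xi'\lesssim(\Lambda+|\xi|)^{-2}(M'\Xi)^{-1/2}.
$$
The weight of $Z_M$ is $O\bigl(M^{5/16}(M+|\xi_0|)^{7/16}(\Lambda+|\xi|)^{7/4}\bigr)$. Since $M+|\xi_0|\lesssim\min(\Xi,\Lambda+M)$, the $L_2$ norm of the product over $|\xi|\le2M$ is
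$$
\lesssim M^{13/16}(M+|\xi_0|)^{7/16}(\Lambda+M)^{-1/4}(M'\Xi)^{-1/2}\lesssim(M/M')^{13/16}.\qedhere
$$
\end{proof}

\section{Regularity of weak solutions}\label{S3}

\begin{theorem}\label{T3}
Let $u$ be a weak solution with $\|u\|_{Y^\alpha}\le K$ and $\|f\|_{L_1(0,T;L_{2,+}^{[\alpha]})}\le K$. If $T\le T_0(K)$, then $u\in L_q(\Pi_T^+)$, and for every $M$ and every $v$ of frequency $M$
\begin{gather}
\iiint_{[0,T]}|u|^p|v|^2\le C(K)T^\epsilon M^{-1-\epsilon/2}\|v\|_{B^\beta}^2,\label{kato}\\
\|e_{[0,T]}P_Mg(u)_x\|_{B^{-\beta}}\le C(K)M^{-\epsilon/2}.\label{nl}
\end{gather}
\end{theorem}

\begin{proof}
Let $\rho\ge1$ be smooth, with $\rho=1$ for $x\le1$ and $\rho=x^a$ for $x\ge2$. For $1\le R\le\infty$ put $\rho_R=\rho(x)\chi(x/R)$, $U_R=\rho_Ru$ and $U=\rho u$. Then $|u|^p\lesssim\nu|U|^p$ and
\begin{equation}\label{UR}
(\partial_t+\cL)U_R=-(\rho_Rg(u))_x+\rho_R'g(u)+\rho_Rf+[\cL,\rho_R]u .
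\end{equation}
The commutator is a combination of $|D_y|(\rho_R'|D_y|u)$ and $\partial_x^j(\rho_R^{(k)}\partial_x^iu)$ with $i,j\le2$, $k\ge1$. These terms are mild, uniformly in $R$. Indeed, by the Cauchy--Schwarz inequality the region $x\sim2^n$ contributes $O(2^{n(a-\alpha)})$ to their norms. If $a=\alpha=0$, only the region $x\sim R$ contributes.

\emph{Step 1: a global $L_q$ bound.} Let $\cY_I(R)=\iiint_I\mathbf 1_{x<R}\,\nu|U|^q$ and $\cY=\cY_{[0,T]}$. By \eqref{GN} and $p<8/3$, $\cY(R)$ is finite and grows at most polynomially. Both $\rho_Rg(u)$ and $\rho_R'g(u)$ are $O(\mathbf 1_{x<2R}\,\nu|U|^{q-1})$. Let $F$ be the sum of the first two terms on the right of \eqref{UR}. Duality and \eqref{Lq} give
$$
\|e_IP_{M'}F\|_{B^{-\beta}}\lesssim(M')^{1-\gamma}\cY_I(2R)^{1/q'}.
$$
As $1-\gamma<13/16$, Lemma~\ref{L5} yields
\begin{equation}\label{first}
\|P_{\le M}U_R\|_{Z_M(I)}\lesssim1+M^{1-\gamma}\cY_I(2R)^{1/q'}.
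\end{equation}
Divide $[0,T]$ into at most $1+M\cY(2R)$ intervals with $\cY_I(2R)\le1/M$. On each of them the right side of \eqref{first} is $O(1)$, because $1-\gamma<1/q'$. By \eqref{Lq},
$$
\iiint_{[0,T]}\nu|P_MU_R|^q\lesssim T^\epsilon M^{-\epsilon}(1+\cY(2R)).
$$
Summation of the norms over $M$ gives $\cY(R)\le CT^\epsilon(1+\cY(2R))$. Take $T$ small and iterate. In view of the polynomial growth we obtain $\cY(\infty)\le1$. In particular, $u\in L_q$, \eqref{first} holds for $R=\infty$, and $e_I\rho'g(u)$ is bounded in $B^{-\beta}$.

\emph{Step 2: reducing the number of intervals.} Consider the following property.
\begin{itemize}
\item[$(H_\theta)$] For every $M$ there is a partition $\mathcal P_M$ of $[0,T]$ into $O(M^\theta)$ intervals $I$ with $\|P_{\le M}U\|_{Z_M(I)}\lesssim1$.
\end{itemize}
Step 1 gives $(H_1)$. Assume $(H_\theta)$ with $0<\theta\le1$. By \eqref{Lq} and summation over frequencies,
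$$
\iiint_{[0,T]}\nu|U-P_{\le M}U|^q\lesssim T^\epsilon M^{\theta-1-\epsilon}.
$$
After adding $O(M^\theta)$ points to $\mathcal P_M$, this integral over each $I\in\mathcal P_M$ is $O(T^\epsilon M^{-1-\epsilon})$. Put $U^h=U(t,x+h,y)$. Apply \eqref{key} to $P_{\le M}U$, and H\"older's inequality with \eqref{Lq} to the rest of $U$. For $I\in\mathcal P_M$, $|h|\le1$ and $v$ of frequency $M'\ge M$ we get
\begin{equation}\label{loc}
\iiint_I\nu|U^h|^p|v|^2\lesssim T^\epsilon M^{-1-\epsilon}(M/M')^{2\gamma}\|v\|^2_{Z_{M'}(I)}.
\end{equation}

With $h=1/M$, define the additive function of intervals
$$
D_M(I)=\iiint_I\nu\,(|U|^p+|U^h|^p)\,(|U^h-U|+h|U|)^2 .
$$
For any $M'$, apply \eqref{loc} on the intervals of $\mathcal P_{M'}$ to $v=P_{M'}(U^h-U)$. The norm of $v$ there is $O(\min(1,M'/M))$. Since $0<1+\epsilon-\theta<2$,
\begin{equation}\label{D}
D_M([0,T])^{1/2}\lesssim M^{-1}+\sum_{M'}\min\Bigl(1,\frac{M'}M\Bigr)(M')^{(\theta-1-\epsilon)/2}\lesssim M^{(\theta-1-\epsilon)/2}.
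\end{equation}

Let $G$ be $\rho g(u)$ or $g(u)$. By \eqref{g},
$$
|G^h-G|+h|G|\lesssim\nu\,(|U|^p+|U^h|^p)(|U^h-U|+h|U|).
$$
For $M'\ge2$ and $h=1/M'$ we have $|e^{ih\xi}-1|\sim1$ on the spectrum of $P_{M'}$. So in estimating $P_{M'}G$ we may replace $G$ by $G^h-G$. For $M'=1$ we use $G$ itself. Let $I$ be covered by $k$ intervals of $\mathcal P_M$, and let $M'\ge M$. Duality, the Cauchy--Schwarz inequality and \eqref{loc} give
\begin{equation}\label{G}
\|e_IP_{M'}G_x\|_{B^{-\beta}}\lesssim M'\bigl(kM^{-1-\epsilon}D_{M'}(I)\bigr)^{1/2}(M/M')^\gamma .
\end{equation}

Suppose that $\theta'=\theta-\epsilon/2>0$. Merge consecutive intervals of $\mathcal P_M$ into $O(M^{\theta'})$ groups of $O(M^{\epsilon/2})$ intervals. By \eqref{D}, after adding $O(M^{\theta'})$ points we have $\sum_{M'\ge M}D_{M'}(I)\lesssim M^{-1-\epsilon/2}$ on every resulting interval. There, by \eqref{G},
$$
\|e_IP_{M'}G_x\|_{B^{-\beta}}\lesssim M^{-\epsilon/2}(M'/M)^{1-\gamma},\qquad M'\ge M,
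$$
and the same holds on subintervals. The common refinement of these new partitions for the frequencies $1,2,\dots,M$ still has $O(M^{\theta'})$ intervals. On them the left side is also $O((M')^{-\epsilon/2})$ for $M'\le M$. Lemma~\ref{L5}, applied to \eqref{UR} with $R=\infty$, now gives $(H_{\theta'})$.

After finitely many steps we reach $(H_{\epsilon/2})$. Then \eqref{kato} follows from \eqref{loc}, and \eqref{nl} follows from \eqref{D} and \eqref{G} with $I=[0,T]$.
\end{proof}

\section{Uniqueness and continuous dependence}\label{S4}

\begin{proof}[Proof of Theorem~\ref{T1}]
Existence is given by \cite[Theorem~1.1]{F}. It suffices to prove the other assertions for small $T$ depending only on $K$, and then to iterate.

Let $w=u-\tilde u$, $G=g(u)-g(\tilde u)$, and let $d$ be the sum in parentheses in \eqref{hol}. By Theorem~\ref{T3} the quantity
$$
\mathcal N^2=\iiint_{[0,T]}(|u|^p+|\tilde u|^p)w^2
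$$
is finite. Since $|G|\lesssim(|u|^p+|\tilde u|^p)|w|$, duality and \eqref{kato} give
\begin{equation}\label{dif}
\|e_{[0,T]}P_MG_x\|_{B^{-\beta}}\lesssim T^{\epsilon/2}M^{1/2-\epsilon/4}\mathcal N .
\end{equation}
Take $s=\frac12-5\delta>\frac12-\frac\epsilon4$. By Lemma~\ref{L5}, $e^{-t}w$ has an extension $W$ with $\|W\|_{B^{-s,\beta}}\lesssim d+T^{\epsilon/2}\mathcal N$. Applying \eqref{kato} to each $P_MW$, we find that $\mathcal N\lesssim\|W\|_{B^{-s,\beta}}$. Thus, for small $T$,
$$
\mathcal N+\|W\|_{B^{-s,\beta}}\lesssim d .
$$
This proves uniqueness.

Next, let $F\in L_2$ be supported in $0\le t\le T$. The function $\cR F$ depends only on $F|_{x>0}$. By \eqref{rep}, \eqref{en} and \eqref{R1}, for $t\le T$
$$
\|\cR F(t)\|_{L_2}^2\le2\iiint_{[0,t]}F\,\cR F\lesssim\|F\|_{B^{-\beta}}^2 .
$$
Here we used that multiplication by $\mathbf 1_{[0,t]}$ is uniformly bounded in $B^{\pm\beta}$, as $\beta<1/2$. By density, $\cR$ maps the elements of $B^{-\beta}$ supported in $[0,T]$ boundedly into $C([0,T];L_2)$. Together with \eqref{nl}, this shows that $u\in C([0,T];L_{2,+})$. Finally, by \eqref{nl} and \eqref{dif},
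$$
\|w\|_{C([0,T];L_{2,+})}\lesssim d+\sum_M\min(M^{-\epsilon/2},M^{1/2}d)\lesssim d^{\epsilon/(1+\epsilon)}.\qedhere
$$
\end{proof}

\section{Non-uniqueness}\label{S5}

In this section the hypotheses of Theorem~\ref{T2} hold, $z=(x,y)$, and $X$ is a large parameter. A perturbation located near $x=2X$ will be carried to $x=X$ and amplified there, with a small force and in a short time. Infinitely many such steps bring a non-zero perturbation in from infinity.

Let $\mathsf m(z)=c\exp(-1/(1-|z|^2))$, $|z|<1$, be the standard mollifier, and let $\mathsf m_\varrho=\varrho^{-2}\mathsf m(\cdot/\varrho)$. We write $O(X^{-\infty})$ for a quantity which is $O(X^{-n})$ for every $n$. First we construct an unstable background and an approximate solution of the adjoint linearized equation.

\begin{lemma}\label{L6}
There are $\varepsilon_0\in(0,1)$ and $C$ with the following property. For large $X$ and any $z_0$ with $|x_0-2X|\le X/2$ there exist:
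\begin{itemize}
\item times $0<t_2<t_3<t_4\le X^{-\varepsilon_0}$, with gaps at least $1/X$;
\item a function $v^\sharp$, smooth for $t_2\le t\le t_4$, supported in $|x-X|\le X/4$ and equal to zero for $t<t_2$;
\item a function $\phi\in C([0,t_4];H^5(\Sigma_+))$, periodic in $y$, with $\phi_t\in L_\infty L_2$ and $\phi=0$ for $x\le X/4$,
\end{itemize}
such that, uniformly in $t$ and $z_0$:
\begin{enumerate}
\item on $[t_2,t_4]$ we have $|v^\sharp|\le1$, $\|v^\sharp\|_{C^6}\le X^C$, and the norms of $v^\sharp$, $v^\sharp_t+\cL v^\sharp$ and $g(v^\sharp)_x$ in $L_{2,+}^{[\alpha]}$ are at most $X^{-\varepsilon_0}$;
\item $\|\phi_t+\cL\phi+|v^\sharp|^p\phi_x\|_{L_2}+\|\phi(t_3)\|_{L_2}=O(X^{-\infty})$;
\item $\|\phi(t)\|_{H^1}+\|\phi_x\|_{C^{1/2}_{t,z}}\le X^C$ and $\phi_x(0,z_0)\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ be small. Choose $\zeta_0=(N,\eta_0)$ with $\eta_0\in\frac{2\pi}L\mathbb N$, $\eta_0^2=10N^4+3N^2$ and $N^{4-\varepsilon}\sim X$. The Hessian of $\omega$ is degenerate at $\zeta_0$. Put
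$$
\bc=\nabla\omega(\zeta_0),\quad\lambda=-\frac{\omega_{\xi\eta}}{\omega_{\xi\xi}}(\zeta_0)=O(N^{-1}),\quad\Gamma=N^{2\varepsilon},\quad A=(\Gamma/N)^{1/p},
$$
and $t_2=(x_0-X)/\omega_\xi(\zeta_0)\sim N^{-\varepsilon}$, $t_3=t_2+N^{-3\varepsilon/2}$, $t_4=t_3+1/X$. Until the last paragraph of the proof, the origin is placed at the time $t_2$ and at a point to be chosen.

\emph{A decaying Bloch mode.} For $k\in\mathbb C^2$, $|k|\le2$, let
$$
\zeta=(s,n)=k_1(N^{-3/2},0)+k_2N^{1/3}(\lambda,1).
$$
Then $s=O(N^{-2/3})$ and
\begin{equation}\label{flat}
\omega(\pm\zeta_0+\zeta)=\pm\omega(\zeta_0)+\bc\cdot\zeta+O(1).
\end{equation}
Indeed, the remainder equals $\pm\frac12\omega_{\xi\xi}(\zeta_0)(s-\lambda n)^2+(10N^2+1)s^3+sn^2\pm5Ns^4+s^5$.

Write $|\cos\theta|^p=\sum_{j\text{ even}}W_je^{ij\theta}$, where $W_{\pm2}=\frac p{p+2}W_0\in(0,1)$. Put $\theta=\zeta_0\cdot z+(\omega(\zeta_0)-\Gamma W_0)t$. The function
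\begin{equation}\label{bloch}
e^{i\zeta\cdot(z+t\bc)+\Gamma\mu t}\sum_{j\text{ odd}}a_je^{ij\theta}
\end{equation}
solves $\phi_t+\cL\phi+A^p|\cos\theta|^p\phi_x=0$ if
$$
(d_j-jW_0-i\mu)a_j+\sum_lW_{j-l}\Bigl(l+\frac sN\Bigr)a_l=0,\quad d_j=\frac{j\omega(\zeta_0)+\bc\cdot\zeta-\omega(j\zeta_0+\zeta)}\Gamma .
$$
Here $d_{\pm1}=o(1)$ by \eqref{flat}. For $|j|\ge3$ we have $|d_j|\gtrsim|j|^5N^4$, because $\omega(j\zeta_0)-j\omega(\zeta_0)=(j^5-j)N^5+(j^3-j)(N^3+N\eta_0^2)$. Convolution with $(W_j)$ is bounded in $\ell_2$. So for $|\mu|\le2$ a Neumann series solves the equations with $|j|\ge3$, analytically in $k$ and $\mu$, and
$$
\|(j^5a_j)_{|j|\ge3}\|_{\ell_2}\lesssim N^{-4}(|a_1|+|a_{-1}|).
$$
The remaining system for $(a_1,a_{-1})$ has the matrix $\bigl(\begin{smallmatrix}-i\mu&-W_2\\W_2&-i\mu\end{smallmatrix}\bigr)+o(1)$. By Rouch\'e's theorem its determinant has a simple zero $\mu(k)=-W_2+o(1)$, with a null vector $a_{\pm1}(k)=e^{\mp i\pi/4}+o(1)$. All these functions are analytic in $k$.

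\emph{The packet.} For $t\ge0$ integrate \eqref{bloch} against $\mathsf m(k)\,dk$ over $\R^2$, take the real part and periodize in $y$. Call the result $\phi^0$. For $t<0$ put $\phi^0(t)=S(t)\phi^0(0)$. Define $Z(t,z)\in\R^2$ by $k\cdot Z=\zeta\cdot(z+t\bc)$. By Cauchy's estimates and integration by parts in $k$, for $t\ge0$ the $j$-th harmonic before periodization is $e^{ij\theta}b_j(t,Z)$, where
\begin{equation}\label{dec}
\|(j^5\partial_Z^\iota b_j)_j\|_{\ell_2}\le C_{\iota,r}\,e^{-W_2\Gamma t/2}\langle Z\rangle^{-r}\quad\text{for all }\iota,r .
\end{equation}

Let $v^\sharp$ be the periodization of $A\chi(N^{-\varepsilon}|Z|)\cos\theta$. For fixed $t,x$ the support of this function is an interval in $y$ of length $O(N^{\varepsilon-1/3})$, so the translates are disjoint. The support has area $O(N^{7/6+2\varepsilon})$ and lies in $|x|=o(X)$. By \eqref{flat}, $\Gamma d_1$ is a polynomial in $k$ with bounded coefficients. Hence $v^\sharp_t+\cL v^\sharp=O(\Gamma A)$. Also $g(v^\sharp)_x=O(NA^{p+1})=O(\Gamma A)$. The norms in (1) are therefore
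$$
O\bigl(X^\alpha\Gamma AN^{7/12+\varepsilon}\bigr)=N^{-4(\alpha_p-\alpha)+O(\varepsilon)},
$$
and (1) holds if $\varepsilon$ and $\varepsilon_0$ are small. Since $|v^\sharp|^p=A^p|\cos\theta|^p$ for $|Z|\le N^\varepsilon$, \eqref{dec} gives (2) for $\phi^0$.

By Poisson's formula, periodization replaces the integral in $k_2$ by the Riemann sum over $n\in\frac{2\pi}L\mathbb Z$, and the total mass of $\mathsf m$ becomes $1+o(1)$. For $t\le0$ the $j$-th harmonic has the phase $(j\zeta_0+\zeta)\cdot z+t\omega(j\zeta_0+\zeta)$. The upper bounds in (3) follow, because $\sum j^4|a_j|\lesssim1$. At $t=-t_2$ and $z=t_2\bc+(r,0)$, $|r|\le\pi/N$, \eqref{flat} gives $\phi^0_x=-2N\sin(Nr+\mathrm{const})+o(N)$. So $\phi_x^0\ge N$ at one of these points. Choose the origin so that this point is $z_0$. The origin then has the abscissa $X+O(1/N)$.

For $x\le-X/3$ and $t\le0$, the derivative of the phase in $s$ has modulus $|x|+|t|\omega_\xi$, and the higher derivatives are $O(|t|\omega_\xi)$. Each integration by parts in $s$ thus gains $N^{3/2}/|x|$, uniformly in $j$. Hence $\phi^0$ and its spatial derivatives of order at most four are $O(X^{-\infty})$ there. For $t\ge0$ the same follows from \eqref{dec}.

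In the original coordinates, $\phi=(1-\chi(4x/X))\phi^0$ has all the required properties.
\end{proof}

For a smooth $v$ put $f[v]=v_t+\cL v+g(v)_x$. Let
$$
\|w\|_*^2=\iint(1+x)w^2,\qquad\cM_Xw=w*\mathsf m_{X^{-c_1}}.
$$
Here $c_1\ge5$ is fixed so large that in Lemma~\ref{L6} $\phi_x(0,z)\ge1$ for $|z-z_0|\le2X^{-c_1}$. For a large $m$ define
$$
\mathcal S(X)=\Bigl\{w\in L_{2,+}^{e^x}:\ \|w\|_*\le X^{-m},\ \max_{|x-X|\le X/4}|\cM_Xw|\ge X^{-m-5}\Bigr\}.
$$
The solutions in the next lemma are the unique ones from $X_w^{e^x}$. They satisfy $g(u)_x\in L_1(0,T;L_{2,+}^{e^x})$ by \cite[(4.2)]{F}, so \eqref{en} applies to them.

\begin{lemma}\label{L7}
There is $m>\alpha+2$ such that the following holds for large $X$. For every $w_0\in\mathcal S(2X)$ there exist $t_*\le X^{-\varepsilon_0}$ and a smooth function $v$, supported in $0\le t\le t_*$, $X/2\le x\le3X$, such that
$$
\|v\|_{C^6}\le C(X),\qquad\|f[v]\|_{L_1(0,t_*;L_{2,+}^{[\alpha]})}\le CX^{-\varepsilon_0},
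$$
and the solution $u$ with the data $w_0$, $f[v]$ satisfies $u(t_*)\in\mathcal S(X)$.
\end{lemma}

\begin{proof}
Put $\Phi=(2X)^{-m}$. Exponents denoted by $C$ do not depend on $m$, and $X$ is large depending on $m$. Choose $z_0$ with $|x_0-2X|\le X/2$ and $|\cM_{2X}w_0(z_0)|\ge(2X)^{-5}\Phi$, and apply Lemma~\ref{L6}.

\emph{General estimates.} Let $|v|\le1$, and let $v(t)$ be supported in a strip $E=\{x_1\le x\le x_2\}\subset\{X/2\le x\le3X\}$. The function $w=u-v$ solves
\begin{equation}\label{w}
w_t+\cL w+(g(v+w)-g(v))_x=0 .
\end{equation}
Put $\cD=\iint(w_{xx}^2+w_x^2+w_y^2+w^2)$. While $\|w\|_*\le1$, \eqref{GN} gives $\|w\|_{L_\infty}\lesssim\cD^{3/8}$. Use \eqref{en} with $\psi=1+x$ and write
$$
g(v+w)-g(v)=g(w)+O\bigl(\mathbf 1_E(|w|+w^2)\bigr).
$$
After integration by parts, the first term contributes $O(\cD^{3p/8}\|w\|_*^2)$ and the second $O\bigl(X\|w\|_{L_2(E)}(\cD^{1/2}+\cD^{7/8})\bigr)$. We also have $\|w\|^2_{L_2(E)}\lesssim X^{-2c_1}\cD+X\max_E|\cM_Xw|^2$. Young's inequality gives
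\begin{equation}\label{gr}
\frac d{dt}\|w\|_*^2+\frac12\cD\lesssim\|w\|_*^2+\min\bigl(X^8\|w\|_*^2,\ X^9\max_E|\cM_Xw|^2\bigr).
\end{equation}
The minimum is absent when $v(t)=0$.

As long as $\|w\|_*\le4\Phi$, it follows that $\int\cD\,dt\le1$. Then \eqref{w} shows that for $\cM=\cM_X$ or $\cM_{2X}$ and $x\ge1$
\begin{equation}\label{var}
|\cM w(t'',z)-\cM w(t',z)|\le X^C\Phi|t''-t'|^{1/4}.
\end{equation}
Let $J(t)=\iint w\phi$ and $p_*=\min(p,1)$. Since $|g(v+w)-g(v)-|v|^pw|\lesssim|w|^{1+p_*}+|w|^{1+p}$, Lemma~\ref{L6} gives
\begin{equation}\label{J}
J(t'')-J(t')=\iiint_{[t',t'']}(|v|^p-|v^\sharp|^p)\,w\phi_x+O(X^C\Phi^{1+p_*}).
\end{equation}
Below, functions are switched on and off by smooth monotone factors depending on $t$, during intervals of length $\Phi$. These intervals contribute $O(X^C\Phi^2)$ to \eqref{J}.

\emph{Coupling to the packet.} Let $t_1=X^{-c_2}$ with $c_2\ge c_1+9$, let $\tilde\phi=\phi_x(0,\cdot)*\mathsf m_{t_1}$, and put
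$$
v^\flat(z)=X^{-c_3}\bigl(\mathsf m_{(2X)^{-c_1}}(z_0-z)/\tilde\phi(z)\bigr)^{1/p}.
$$
On the support of $v^\flat$ we have $\tilde\phi\ge1$, and $|\phi_x/\tilde\phi-1|\le X^Ct_1^{1/2}$ for $t\le t_1$. Given $c_2$, choose $c_3$ so that $\|v^\flat\|_{C^6}\le X^{-\alpha-1}$.

We consider two options on $[0,t_1]$: $v=0$, or $v=v^\flat$ switched on and off at the ends of this interval. On $[t_1,t_2]$ let $v=0$. In both cases $\|w\|_*\le2\Phi$ on $[0,t_2]$ by \eqref{gr}. In the second case, by \eqref{var}, for $t\le t_1$
$$
X^{pc_3}\iint|v^\flat|^pw\phi_x=\cM_{2X}w_0(z_0)+O(X^Ct_1^{1/4}\Phi),
$$
where $C$ does not depend on $c_2$ and $c_3$. Fix $c_2$ so that the error is $o(X^{-5}\Phi)$. Put $\Delta=\frac14X^{-pc_3}t_1(2X)^{-5}\Phi$, and fix $m$ so that the error in \eqref{J} is $o(\Delta)$. The second option changes $J$ by at least $2\Delta$ on $[0,t_1]$, and the first by $o(\Delta)$. We choose an option for which $|J(t_1)|\ge\Delta/2$.

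\emph{Amplification.} Switch on $v=v^\sharp$ at the time $t_2$, and take $E=\{|x-X|\le X/4\}$. Let $t'$ be the first time in $[t_2+\Phi,t_3]$ at which $\max_E|\cM_Xw|\ge2X^{-m-5}$. Up to this time $\|w\|_*\le3\Phi$ by \eqref{gr}. Such a time exists. Otherwise \eqref{J} would give $|J(t_3)|\ge\Delta/3$, whereas $J(t_3)=\Phi\cdot O(X^{-\infty})$ by Lemma~\ref{L6}.

Switch $v$ off between $t'$ and $t_*=t'+\Phi$. By \eqref{gr} and \eqref{var}, $u(t_*)=w(t_*)\in\mathcal S(X)$. The bound on $f[v]$ follows from Lemma~\ref{L6}(1) and the choice of $c_3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $X_k=2^k$, and fix a large $k_0$ with $\sum_{k\ge k_0}X_k^{-\varepsilon_0}\le T$. For large $n$ start from $u_{0n}=X_n^{-m-1}\chi(x-X_n)\in\mathcal S(X_n)$. Apply Lemma~\ref{L7} successively with $X=X_{n-1},\dots,X_{k_0}$. We obtain functions $v_{n,k}$ supported in consecutive time intervals. Put $v_n=\sum_kv_{n,k}$ and $f_n=f[v_n]=\sum_kf[v_{n,k}]$.

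The function $v_n$ solves the problem on $[0,T]$ with the data $0$, $f_n$. Let $u_n$ be the solution with the data $u_{0n}$, $f_n$. There are points $(t_n,z_n)$ in a fixed compact set such that
\begin{equation}\label{sep}
|\cM_{X_{k_0}}(u_n-v_n)(t_n,z_n)|\ge X_{k_0}^{-m-5}.
\end{equation}

Clearly $u_{0n}\to0$ in $L_{2,+}^\psi$. For fixed $k$ the functions $v_{n,k}$ are bounded in $C^6$ and have a common compact support. Hence the $f[v_{n,k}]$ form a relatively compact set in $L_1(0,T;L^\psi_{2,+})$. Their norms are $O(2^{-k\varepsilon_0})$, so a subsequence of $f_n$ converges in this space to some $f$.

Estimates (3.7), (3.10), (3.11) and (3.13) of \cite{F} rest only on \eqref{g} and the weighted energy identity, which is valid for $u_n$ and $v_n$. Uniformly in $n$, they bound $u_n$ in $X_w^\psi$, the quantity $\lambda^+(u_{nxx};T)+\lambda^+(u_{ny};T)$, and $g(u_n)$ in $L_{8/(3p)}(0,T;L_2((0,R)\times(0,L)))$ for each $R$. The same holds for $v_n$.

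By the equation and the compactness argument of \cite[Section~3]{F}, subsequences of $u_n$ and $v_n$ converge, strongly in $L_2$ on bounded sets, to weak solutions $u$ and $v$ in the stated class. Both have the data $0$, $f$. The equation also shows that the functions $\cM_{X_{k_0}}(u_n-v_n)$ are equicontinuous on compact subsets of $\{x\ge1\}$. Therefore \eqref{sep} passes to the limit, and $u\ne v$.
\end{proof}

\appendix
\section{}\label{A}

\begin{proof}[Proof of Lemma~\ref{L2}]
We work in the periodic case. By splitting and complex conjugation we may assume that $\xi\ge0$ on both spectra. Multiply a product of two free waves by $\varphi((t-t_J)/\ell)$, where $t_J$ is the centre of $J$, $|\varphi|\ge1$ on $[-1,1]$ and $\hat\varphi$ is supported in $[-1,1]$. Plancherel's theorem and the Cauchy--Schwarz inequality bound the squared $L_2$ norm of the product over $J$ by
\begin{equation}\label{cnt}
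C\ell\sup_{a,c,\tau}\sum_nm(n).
\end{equation}
Here the two frequencies are $\zeta_\pm=(a\pm s,c\pm n)$, with $a\sim M$ and $|s|\le a$. The variable $n$ runs over an arithmetic progression with fixed step. The number $m(n)$ is the measure of the set of admissible $s$ with $|F(s,n)-\tau|\le1/\ell$, where
\begin{align*}
F&=\omega(\zeta_+)+\omega(\zeta_-)-2\omega(a,c)=10as^4+(20a^3+6a)s^2+4csn+2an^2\\
&=2a\bigl[(n+cs/a)^2+5s^4+\kappa s^2\bigr],\qquad\kappa=10a^2+3-c^2/a^2 .
\end{align*}
Since $F_{ss}\gtrsim M^3$, we always have
\begin{equation}\label{sup}
\ell\,m(n)\lesssim M^{-3/2}\ell^{1/2}.
\end{equation}

Suppose that $s^2+|\kappa|\ge r^2$ for all admissible pairs, where $0<r\lesssim M$. We claim that
\begin{equation}\label{cl}
\ell\sum_nm(n)\lessapprox(Mr)^{-1}+M^{-3/2}\ell^{1/2}.
\end{equation}
Enlarge the admissible set to $\{|s|\le a,\ s^2+|\kappa|\ge r^2\}$ and let $n$ be real. Then $m$ is a semialgebraic function of $n$ and the parameters. By the uniform monotonicity theorem \cite[Chapter~3]{D}, the line splits into a bounded number of intervals on which $m$ is monotone in $n$. Hence $\sum m(n)\lesssim\int m\,dn+\sup m$. Integrating first in $n$, we get
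$$
\ell\int m\,dn\lesssim\frac1M\int\bigl(|\Pi(s)|+M^{-1}\bigr)^{-1/2}ds,\qquad\Pi(s)=5s^4+\kappa s^2-\frac\tau{2a}.
$$
The admissible $s$ with $|\Pi(s)|\le\mu$ have measure $O(\mu^{1/2}/r)$. For $|s|\ge r/10$ this is seen in the variable $s^2$, and for $|s|\le r/10$ it follows from $|\Pi''|\ge r^2$. Sum over dyadic $\mu\in[M^{-1},M^4]$; the set $|\Pi|\ge M^4$ contributes $O(1/M)$ to the last integral. This proves \eqref{cl}.

In the first inequality of \eqref{bi} we have $|s|\ge M/16$, so it follows from \eqref{cl}.

For the second one we may also assume that $\eta\ge0$, by reflection in $y$. Put $D=(M/\ell)^{1/3}\in[2,M^2]$ and $d(\xi,\eta)=\eta-\sqrt{10}\,\xi^2$. By the triangle inequality in $L_4$ it suffices to treat spectra in each of the regions $d>D$, $d<-D$ and $|d|\le D$. Note that
\begin{gather*}
d(\zeta_+)+d(\zeta_-)=2d(a,c)-2\sqrt{10}\,s^2,\qquad d(\zeta_+)-d(\zeta_-)=2n-4\sqrt{10}\,as,\\
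|\kappa-3|\ge\sqrt{10}\,|d(a,c)| .
\end{gather*}
In the first two regions $s^2+|\kappa|\gtrsim D$. Then \eqref{cl} with $r\sim D^{1/2}$ gives the bound $M^{-7/6}\ell^{1/6}$.

In the third region $|n-2\sqrt{10}\,as|\le D$ and $|n|\lesssim M^2$. If $|n|\ge2D$, then $s$ has the sign of $n$ and $|s|\gtrsim|n|/M$. All terms of $F_s=40as^3+(40a^3+12a)s+4cn$ then have the same sign, so $|F_s|\gtrsim M^2|n|$ and $\ell\,m(n)\lesssim(M^2|n|)^{-1}$. For $|n|<2D$ use \eqref{sup}. Thus \eqref{cnt} is
$$
\lessapprox M^{-2}+DM^{-3/2}\ell^{1/2}\le2M^{-7/6}\ell^{1/6}.\qedhere
$$
\end{proof}

\end{document}
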